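\documentclass[11pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{tikz}
\usepackage{fullpage}
\usepackage[colorlinks]{hyperref}
\usepackage[parfill]{parskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}

\title{Online Ramsey numbers of ordered graphs versus paths:\\ a short proof of a linear bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In the online Ramsey game for ordered graphs $G$ and $H$, Builder draws edges on $\mathbb N$ one at a time, and Painter makes each of them red or blue. The number of edges Builder needs to force a red $G$ or a blue $H$ is denoted by $r_o(G,H)$. For fixed $G$ and the monotone path $P_n$, Clemen, Heath and Lavrov showed that $r_o(G,P_n)=O(n\log_2 n)$. Using that result inside a second strategy, they obtained $O(n)$ when $G$ has interval chromatic number at most $3$.

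We derive both bounds from one short counting argument, which needs no assumption on $G$. If $G$ has $k$ vertices and maximum left degree $\Delta^-(G)$, then $r_o(G,P_n)\le \Delta^-(G)(k-1)(n-1)\lceil\log_2\min\{k,n\}\rceil$. In particular, $r_o(G,P_n)=O(n)$ for every fixed ordered graph $G$.
\end{abstract}

\section{Introduction}

By Ramsey's theorem, a large enough complete graph with red and blue edges contains a red copy of a given graph $G$ or a blue copy of a given graph $H$. The \emph{online Ramsey number}, due to Beck~\cite{Beck} and to Kurek and Ruci\'nski~\cite{KR}, measures how many edges must be inspected to find such a copy. It is defined by a game in which Builder names one edge per turn and Painter immediately decides its color. Builder has won as soon as a red $G$ or a blue $H$ appears.

\subsection{Ordered graphs}

All graphs below are \emph{ordered}: their vertices are linearly ordered from left to right. A copy of a graph must respect this order, but need not be induced. The path $P_n$ has vertices $1<\dots<n$, with consecutive vertices adjacent, and joining $1$ to $n$ gives the cycle $C_n$. The \emph{maximum left degree} $\Delta^-(G)$ is the largest number of neighbors that a vertex of $G$ has on its left. A graph is \emph{$3$-ichromatic} if its vertices can be split into at most three intervals, none of which contains an edge.

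The ordered game is played on $\mathbb N=\{1,2,\dots\}$, and $r_o(G,H)$ is the least number of turns in which Builder can be sure to win. For two paths, this is an online form of the Erd\H os--Szekeres theorem~\cite{ESz}, studied in~\cite{PPW} and~\cite{BCHL}. Earlier, Fox, Pach, Sudakov and Suk~\cite{FPSS} treated the \emph{vertex online} variant, in which vertices arrive from left to right and every edge drawn must contain the newest vertex. See~\cite{HKMSW} for other pairs of graphs and~\cite{Balko} for a survey of ordered Ramsey numbers.

\subsection{Our results}

Throughout, $k=|V(G)|$. The main upper bounds of Clemen, Heath and Lavrov~\cite[Theorems 1.1 and 1.2]{CHL} are
\begin{align}
r_o(G,P_n)&\le \Delta^-(G)\,kn\log_2 n &&\text{for all $G$,}\label{eq:general}\\
r_o(G,P_n)&=O(nk^2\log_2 k) &&\text{for $3$-ichromatic $G$.}\label{eq:linear}
\end{align}
They prove~\eqref{eq:general} by binary search through a list of $n-1$ partial red copies of $G$. For~\eqref{eq:linear} they give a second strategy. It keeps two blue paths, repeatedly uses~\eqref{eq:general} to build a third path between them, and joins two of the three according to a case analysis. They ask which graphs $G$ admit a bound linear in $n$, and leave this open already for $C_4$.

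We replace both strategies by a single one, whose analysis is about as long as the proof of~\eqref{eq:general} alone.

\begin{theorem}\label{thm:main}
For every ordered graph $G$ with $k\ge1$ vertices and every $n\ge1$,
\[
r_o(G,P_n)\le \Delta^-(G)\,(k-1)(n-1)\,\bigl\lceil\log_2\min\{k,n\}\bigr\rceil .
\]
\end{theorem}

The two earlier bounds correspond to the two terms of the minimum.

\begin{corollary}\label{cor:paths}
For every ordered graph $G$ with $k\ge2$ vertices and every $n\ge 1$:
\begin{enumerate}
\item[(a)] $r_o(G,P_n)\le\Delta^-(G)\,kn\lceil\log_2 n\rceil$, and the ceiling can be omitted if $n\ge 2k$;
\item[(b)] $r_o(G,P_n)\le\Delta^-(G)\,kn\lceil\log_2 k\rceil=O(nk^2\log_2k)$.
\end{enumerate}
\end{corollary}

Part (b) is~\eqref{eq:linear} without the hypothesis on $G$, so every ordered graph admits a linear bound. For instance, Theorem~\ref{thm:main} gives $r_o(C_4,P_n)\le12(n-1)$.

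The ceiling in part (a) needs a comment. Although~\eqref{eq:general} is stated without it, the count in~\cite{CHL} is
\[
\Delta^-(G)\bigl((k-1)(n-1)+1\bigr)\lceil\log_2n\rceil,
\]
which can exceed the right-hand side of~\eqref{eq:general}, for example when $k=n=17$. The bound of Theorem~\ref{thm:main} is at most this count for all $k$ and $n$. For $n<2k$ we claim~\eqref{eq:general} only with the logarithm rounded up, as in the original proof.

The linear bound carries over to cycles by a reduction from~\cite{CHL}.

\begin{corollary}\label{cor:cycles}
For every fixed ordered graph $G$, we have $r_o(G,C_n)=O(n)$.
\end{corollary}

Most ingredients of our proof are known. Testing a new vertex against red initial segments of $G$ whose vertices end blue paths comes from the proof of~\eqref{eq:general}. So does the binary search, which was used for two paths in~\cite[Theorem 2.1]{BCHL}. Counting pairs in a grid goes back to Seidenberg's proof of the Erd\H os--Szekeres theorem~\cite{Sei}. For two paths, such a grid also underlies the lattice game of~\cite{FPSS} and the monotone list in~\cite[Section 3.2]{BCHL}. Felsner's online chain partitions~\cite{Fel}, though not used here, suggested that a linear bound should hold for cliques.

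What we add is to record each partial copy of $G$ as a pair in the grid, and to search only among the \emph{maximal} pairs. They form an antichain, so there are fewer than $\min\{k,n\}$ of them.

Section~\ref{sec:general} contains the proof of Theorem~\ref{thm:main}, which uses no earlier result. The corollaries are deduced in Section~\ref{sec:consequences}.

\section[A linear bound for general G]{A linear bound for general $G$}\label{sec:general}

Let $G_i$ be the subgraph of $G$ induced by its first $i$ vertices. A vertex \emph{ends} a blue $P_j$ if it is the rightmost vertex of a blue copy of $P_j$. Such a vertex also ends a blue $P_{j'}$ for $1\le j'\le j$, and every vertex ends a blue $P_1$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume $k,n\ge2$, since otherwise no turns are needed. Builder starts with vertex $1$ and brings in the vertices $2,3,\dots$ in order, one per round. Call a pair $(i,j)$ of positive integers \emph{reached} if the vertices brought in so far contain
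\begin{center}
a red copy of $G_i$ in which every vertex ends a blue $P_j$.
\end{center}
The blue paths may overlap. The pair $(1,1)$ is reached at the start, and a reached pair stays reached. Until Builder has won, every reached pair has $i\le k-1$ and $j\le n-1$. So if each round reaches a new pair, Builder wins within $(k-1)(n-1)$ rounds. We show how to reach a new pair with at most $\Delta^-(G)\lceil\log_2\min\{k,n\}\rceil$ edges.

At the start of a round, list the coordinatewise maximal reached pairs as $(i_1,j_1),\dots,(i_m,j_m)$, where
\[
0<i_1<\dots<i_m<k \qquad\text{and}\qquad n>j_1>\dots>j_m>0;
\]
see Figure~\ref{fig:staircase}. In particular, $m+1\le\min\{k,n\}$. Let $H_t$ be a red copy of $G_{i_t}$ witnessing $(i_t,j_t)$, and let $w$ be the new vertex.

To \emph{test} an index $t$, Builder draws the at most $\Delta^-(G)$ edges that extend $H_t$ to a copy $H_t+w$ of $G_{i_t+1}$, skipping any already drawn. Call $t$ \emph{red} if all these edges are red, and \emph{blue} otherwise. Then:
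\begin{itemize}
\item if $t$ is red, $H_t+w$ is a red copy of $G_{i_t+1}$;
\item if $t$ is blue, $w$ ends a blue $P_{j_t+1}$.
\end{itemize}
Set $i_0=j_{m+1}=0$, let $H_0$ be empty, and declare $0$ red and $m+1$ blue. Both statements remain true.

Given a red index $a$ and a blue index $b>a+1$, Builder tests $\lfloor(a+b)/2\rfloor$ and substitutes it for whichever of $a,b$ has the same color. Starting from $0$ and $m+1$, at most $\lceil\log_2(m+1)\rceil$ tests produce a red index $t$ such that $t+1$ is blue. This uses no more edges than we allowed.

The pair $(i_t+1,\,j_{t+1}+1)$ is now reached, with the red copy $H_t+w$ as a witness. Indeed, $w$ ends a blue $P_{j_{t+1}+1}$ because $t+1$ is blue, and so does every vertex of $H_t$, because $j_t>j_{t+1}$ when $t\ge1$.

This pair is new. Otherwise it would lie below some maximal pair $(i_s,j_s)$, giving $i_s>i_t$ and $j_s>j_{t+1}$. The first inequality forces $s>t$, and the second forces $s\le t$.
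\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.75]
\fill[gray!25] (0,0) -- (0,5) -- (2,5) -- (2,3) -- (4,3) -- (4,1) -- (7,1) -- (7,0) -- cycle;
\draw[gray] (0,0) grid (8,6);
\draw[very thick] (0,5) -- (2,5) -- (2,3) -- (4,3) -- (4,1) -- (7,1) -- (7,0);
\node at (1.5,4.5) {$H_1$};
\node at (3.5,2.5) {$H_2$};
\node at (6.5,0.5) {$H_3$};
\foreach \x/\y in {1/6,3/4,5/2,8/1} {\node at (\x-0.5,\y-0.5) {$*$};}
\foreach \x in {1,...,8} {\node[below] at (\x-0.5,0) {\small $\x$};}
\foreach \y in {1,...,6} {\node[left] at (0,\y-0.5) {\small $\y$};}
\node at (8.5,-0.35) {$i$};
\node at (-0.35,6.4) {$j$};
\end{tikzpicture}
\caption{A position with $k=9$, $n=7$ and $m=3$. Reached pairs are shaded, and maximal pairs are labeled by their witnesses. The next round reaches a starred pair. For example, if index $1$ is red and index $2$ is blue, then $H_1+w$ witnesses $(3,4)$.}
\label{fig:staircase}
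\end{figure}

\textit{Remark:} For the $k$-vertex star whose center is leftmost, $\Delta^-(G)=1$ and $r_o(G,P_n)=(k-1)(n-1)$ by~\cite[Lemma 4.4]{CHL}, so Theorem~\ref{thm:main} loses only the logarithmic factor. Our strategy is also legal in the vertex online game, where forcing a monochromatic $P_n$ takes $(1+o(1))n^2\log_2n$ edges~\cite[Theorem 1.5]{FPSS}. For $G=P_n$, it is therefore asymptotically optimal in that game.

\section{Consequences for paths and cycles}\label{sec:consequences}

\begin{proof}[Proof of Corollary~\ref{cor:paths}]
In Theorem~\ref{thm:main}, bound $\min\{k,n\}$ by $n$ for (a) and by $k$ for (b). If $n\ge2k$, then $\lceil\log_2k\rceil\le\log_2(2k)\le\log_2n$, which removes the ceiling in (a). The last estimate in (b) follows from $\Delta^-(G)<k$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cycles}]
By~\cite[Theorem 1.6]{CHL}, each $k$-vertex ordered graph $G$ has a constant $c$ with $r_o(G,C_n)\le r_o(G,P_{(k-1)(n-1)+1})+c$ for all $n$. Applying Theorem~\ref{thm:main} to this path gives
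\[
r_o(G,C_n)\le\Delta^-(G)\,(k-1)^2(n-1)\lceil\log_2k\rceil+c. \qedhere
\]
\end{proof}

\end{document}
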